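\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cx{{\mathbb C}}
\def\fld{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\spn{\mathop{\mathrm{span}}\nolimits}
\def\diag{\mathop{\mathrm{diag}}\nolimits}
\def\nom#1{\cN_{#1}}
\def\nomw{\nom{W}}
\def\one{{\bf 1}}
\def\cart{\mathbin{\square}}
\def\sub#1{\langle #1\rangle}

\title{Cartesian Products and Distance-Regular Graphs\\ in Nomura Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose the Nomura algebra of a type~II matrix $W$ contains a connected
graph. We prove that $W$ is equivalent to a Kronecker product with one
factor for each prime Cartesian factor of the graph, except that copies
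of $K_2$ may be grouped in pairs. This determines the type~II matrices
whose Nomura algebras contain a Hamming graph $H(n,q)$, for every $q\geq2$.

We also prove that the $4$-cycle is the only non-complete distance-regular
graph with $c_2\leq2$ whose Bose-Mesner algebra is a Nomura algebra, and
that the bilinear, alternating and Hermitian forms graphs of diameter at
least three never have this property.
\end{abstract}

\section{Introduction}

A complex square matrix $W$ without zero entries is called {\em type~II}
when the entrywise quotient of any two distinct columns has sum zero.
The class includes the complex Hadamard matrices and the spin models from
which Jones \cite{Jones} built link invariants.

Every type~II matrix $W$ has a {\em Nomura algebra} $\nomw$ \cite{Nomura}.
Jaeger, Matsumoto and Nomura \cite{JMN} proved that $\nomw$ and $\nom{W^T}$
are the Bose-Mesner algebras of formally dual association schemes. Since a
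spin model lies in its own Nomura algebra, one would like to know which
schemes occur, and what a given graph in $\nomw$ says about $W$.

Matrices that differ by permuting and rescaling rows and columns are
called {\em equivalent}. Hosoya and Suzuki \cite{HS} expressed $W$ as a
generalized tensor product when $\nomw$ is imprimitive. The work closest to
ours is that of Chan and Munemasa \cite{CM}, which extends a result of
Suzuki for $q=3$. They proved that if $\nomw$ contains the Hamming graph
$H(n,q)$ and $q\geq3$, then $W$ is equivalent to a Kronecker product of $n$
type~II matrices of order $q$. They deduced that no generalized Hamming
scheme $\cH(n,\cA)$, with $n\geq2$ and $\cA$ on $q\geq3$ vertices, spans a
Nomura algebra. Their proof studies an eigenspace of $H(n,q)$ and ends with
a dimension count that needs $q\geq3$. Both conclusions fail for $H(2,2)$.

We remove the restriction on $q$, and we replace the Hamming graph by an
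arbitrary connected graph. If $\nomw$ contains
\begin{equation*}
\Gamma_1\cart\Gamma_2\cart\cdots\cart\Gamma_n,
\end{equation*}
where the $\Gamma_i$ are connected and prime, then $W$ has a matching
Kronecker decomposition, except that two factors $K_2$ may share one
matrix of order four (Theorem~\ref{ThmMain}). In particular we list the
type~II matrices whose Nomura algebras contain a hypercube, and we find that
for $n,q\geq2$ the scheme $\cH(n,\cA)$ spans a Nomura algebra exactly when
$n=q=2$.

The obstruction turns out to be local. If a non-complete distance-regular
graph has $c_2\leq2$, then its Bose-Mesner algebra is a Nomura algebra only
when the graph is the $4$-cycle (Corollary~\ref{CorC2}). Besides the
Hamming graphs, this covers the Doob graphs and the folded $n$-cubes with
$n\geq5$. The bound is best possible, since every value $c_2\geq3$ occurs.
We also exclude the bilinear, alternating and Hermitian forms graphs of
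diameter at least three, all of which are formally self-dual
(Corollary~\ref{CorClassical}). We do not obtain a classification for all
distance-regular graphs.

Some of our tools have counterparts elsewhere. The invariant families of
Section~\ref{SectionLocal} are an elementary version of part of the planar
algebra that Jones \cite{Planar} attaches to a Hadamard matrix. Our use of
common neighbours is related to Schmidt's methods \cite{Schmidt} for quantum
automorphism groups. The cases $q=2$ and $q\geq3$ also differ in that theory
\cite{BBC,Gromada}. We use no result from these four papers.

Graphs are finite, simple and undirected. We write $A(\Gamma)$ for the
adjacency matrix of $\Gamma$, and say that $\nomw$ contains $\Gamma$ when
$A(\Gamma)\in\nomw$. The neighbourhood of $x$, and the {\em local graph}
induced on it, are both denoted by $\Gamma(x)$. Likewise
$\Gamma(x,z)=\Gamma(x)\cap\Gamma(z)$. The symbols $I$, $J$ and $\one$ stand
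for the identity matrix, the all-ones matrix and the all-ones vector.

\section{Nomura Algebras}

Let $W$ be a type~II matrix of order $v$, with rows indexed by $X$ and
columns indexed by $\Omega$. For $a,b\in\Omega$, define $Y_{ab}\in\cx^X$ by
$Y_{ab}(x)=W(x,a)/W(x,b)$. A matrix belongs to $\nomw$ when every $Y_{ab}$
is one of its eigenvectors. We need the following facts from \cite{JMN}.

\begin{theorem}
\label{ThmJMN}
Let $W$, $W_1$ and $W_2$ be type~II matrices.
\begin{enumerate}[(a)]
\item
$\nomw$ is the Bose-Mesner algebra of a commutative association scheme.
Thus it contains $I$ and $J$, and is closed under products, Schur products
and transposes.
\item
$W^T$ is type~II, and $\nom{W^T}$ is formally dual to $\nomw$. Its
intersection numbers and eigenvalues are the Krein parameters and dual
eigenvalues of $\nomw$.
\item
Rescaling rows or columns, or permuting columns, leaves $\nomw$ unchanged.
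Permuting rows conjugates $\nomw$ by the same permutation.
\item
$\nom{W_1\otimes W_2}=\nom{W_1}\otimes\nom{W_2}$.
\qed
\end{enumerate}
\end{theorem}

In particular, every graph in $\nomw$ is regular. Part (d) has a converse
due to Suzuki, which we quote in the form proved in \cite[Theorem~3.5]{CM}.

\begin{theorem}
\label{ThmSuzuki}
If $\nomw$ contains $I_n\otimes J_m$ and $J_n\otimes I_m$, then
$W=D_1(W_1\otimes W_2)D_2P$, where $W_1$ and $W_2$ are type~II of orders $n$
and $m$, the $D_i$ are invertible and diagonal, and $P$ is a permutation
matrix.
\qed
\end{theorem}

We shall work with the rows $w_x$ of $W$. Products and quotients in
$\cx^\Omega$ are entrywise, $\tau(f)$ is the average of the entries of $f$,
and $f\doteq g$ means that $f$ is a non-zero scalar multiple of $g$. Put
$Z_{xy}=w_y/w_x$. Then
\begin{equation*}
Z_{xy}Z_{yz}=Z_{xz}\quad\text{and}\quad\tau(Z_{xy})=\delta_{xy}.
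\end{equation*}
So, for each $x$, the families $(Z_{xy})_{y\in X}$ and $(Z_{yx})_{y\in X}$
are dual bases of $\cx^\Omega$ with respect to the bilinear form $\tau(fg)$.
The next lemma restates the duality of \cite{JMN,Nomura}; compare
\cite[Section~3]{CG}.

\begin{lemma}
\label{LemRows}
For an $X\times X$ matrix $M$, the following are equivalent.
\begin{enumerate}[(a)]
\item $M\in\nomw$.
\item The tensor $\sum_yM(x,y)Z_{xy}\otimes Z_{yx}$ does not depend on $x$.
\item There is a linear map $L_M$ on $\cx^\Omega$ with
$L_MZ_{xy}=M(x,y)Z_{xy}$ for all $x$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(a,b)$-entry of the tensor in (b) is $(MY_{ab})(x)/Y_{ab}(x)$, so (a)
and (b) are equivalent. Identify $g\otimes h$ with the map
$f\mapsto\tau(fh)g$. The tensor then becomes the map that multiplies each
basis vector $Z_{xy}$ by $M(x,y)$, so (b) and (c) are equivalent.
\end{proof}

For a $01$-matrix $M\in\nomw$, let $V_M$ be the space of vectors fixed by
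$L_M$. Then $Z_{xy}\in V_M$ if and only if $M(x,y)=1$, and for each $x$ the
vectors $Z_{xy}$ with $M(x,y)=1$ form a basis of $V_M$. Expanding one
eigenvector of $L_M$ in a basis of eigenvectors also gives
\begin{equation}
\label{EqnOverlap}
\tau(Z_{xy}Z_{y'x'})\neq0\quad\Longrightarrow\quad M(x,y)=M(x',y').
\end{equation}

\section{Squares}

Throughout this section $\Gamma$ is a connected graph whose adjacency matrix
$A$ lies in $\nomw$.

Let $y,t\in\Gamma(x)$. Since $Z_{xt}\in V_A$, it is a combination of the
$Z_{yz}$ with $z\in\Gamma(y)$. Hence $Z_{xy}Z_{xt}$ is a combination of the
$Z_{xz}$ with $z\in\Gamma(y)$. The same holds with $y$ and $t$ exchanged, so
\begin{equation}
\label{EqnCommon}
Z_{xy}Z_{xt}\in\spn\{Z_{xz}:z\in\Gamma(y,t)\}.
\end{equation}

Call two vertices {\em opposite} if they are at distance two and have exactly
two common neighbours. The $01$-matrix $O$ of this relation is a Schur
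polynomial in $I$, $A$ and $A^2$. So $O\in\nomw$, and $\tau$ vanishes on
$V_O$. If $y,t\in\Gamma(x)$ are opposite and $z$ is their second common
neighbour, then $Z_{xy}Z_{xt}\in\spn\{\one,Z_{xz}\}$ by (\ref{EqnCommon}).
Therefore
\begin{equation}
\label{EqnFlat}
Z_{xy}Z_{xt}\doteq Z_{xz}\quad\Longleftrightarrow\quad\tau(Z_{xy}Z_{xt})=0.
\end{equation}

A {\em square} is a $4$-cycle $xyzt$ in which $x$ is opposite to $z$ and $y$
is opposite to $t$. It is {\em flat} if $w_xw_z\doteq w_yw_t$, and
{\em twisted} otherwise. In a flat square we have
$Z_{xy}Z_{xt}\doteq Z_{xz}$ and $Z_{xy}\doteq Z_{tz}$.

\begin{lemma}
\label{LemTwist}
If the square $xyzt$ is twisted, then
\begin{equation*}
Z_{yx}=\alpha Z_{xy}+\beta Z_{xt}\quad\text{with $\beta\neq0$.}
\end{equation*}
In particular, each edge lies in at most one twisted square.
\end{lemma}
\begin{proof}
The vector $h=w_xw_z/(w_yw_t)$ is not constant. Applying (\ref{EqnCommon}) at
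the corners $t$, $y$ and $z$ gives
\begin{equation*}
h\in\spn\{\one,Z_{yt}\},\qquad h\in\spn\{\one,Z_{ty}\},\qquad
h^{-1}\in\spn\{\one,Z_{xz}\}.
\end{equation*}
So the plane $\Pi=\spn\{\one,h\}$ contains $Z_{yt}$ and $Z_{ty}$. The kernel
of $\tau$ on $\Pi$ is a line, whence $Z_{yt}\doteq Z_{ty}$ and $Z_{yt}^2$ is
constant. Thus $\Pi$ is a subalgebra of $\cx^\Omega$. It contains $h^{-1}$,
and hence $Z_{xz}$, which forces $Z_{xz}\doteq Z_{yt}$. Now
\begin{equation*}
h=Z_{xz}Z_{ty}Z_{yx}^2\doteq Z_{yx}^2,
\end{equation*}
so $Z_{yx}^2=\alpha\one+\beta Z_{yt}$ with $\beta\neq0$. Multiplying by
$Z_{xy}$ gives the formula. The formula determines $t$ from $x$ and $y$, and
$z$ is then the second common neighbour of $y$ and $t$.
\end{proof}

\begin{lemma}
\label{LemTransfer}
Let $xyzt$ be a twisted square and let $s\in\Gamma(x)\setminus\{y,t\}$. If the
path $sxt$ lies in a square, then so does the path $sxy$, and both squares
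are flat.
\end{lemma}
\begin{proof}
Let $xspt$ be the given square. It shares an edge with $xyzt$, so it is flat.
Hence $Z_{ys}Z_{px}\doteq Z_{yx}Z_{tx}$, and
$\tau(Z_{yx}Z_{tx})=\beta\neq0$. By (\ref{EqnOverlap}), the vertices $y$ and
$s$ are opposite. Let $r$ be their second common neighbour.

Lemma~\ref{LemTwist}, used also with $y$ and $t$ exchanged, shows that
$Z_{yx}$ and $Z_{tx}$ span the same plane as $Z_{xy}$ and $Z_{xt}$. So
\begin{equation*}
Z_{xy}Z_{xs}\in\spn\{Z_{ys},Z_{ts}\}\subseteq V_O.
\end{equation*}
By (\ref{EqnFlat}), $Z_{xr}\doteq Z_{xy}Z_{xs}\in V_O$. Thus $x$ and $r$ are
opposite, and $xsry$ is a flat square.
\end{proof}

We say that a subset $C$ of $\Gamma(x)$ {\em splits} if every path $yxt$ with
$y\in C$ and $t\in\Gamma(x)\setminus C$ lies in a flat square. A splitting at
one vertex extends to the whole graph.

\begin{theorem}
\label{ThmSplit}
Suppose $C\subseteq\Gamma(x)$ splits. Then the edges of $\Gamma$ can be
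coloured red and blue so that
\begin{enumerate}[(a)]
\item the red edges at $x$ are those joining $x$ to $C$;
\item the red graph and the blue graph lie in $\nomw$;
\item any red edge and blue edge with a common vertex lie in a flat square
whose edges alternate in colour.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $V_A=U\oplus U'$, where $U$ is spanned by the $Z_{xy}$ with $y\in C$,
and $U'$ by the $Z_{xt}$ with $t\in\Gamma(x)\setminus C$. Since $C$ splits,
\begin{equation}
\label{EqnUU}
fg\in V_O\quad\text{for all $f\in U$ and $g\in U'$.}
\end{equation}
For every vertex $p$, the families $(Z_{ps})$ and $(Z_{sp})$ with
$s\in\Gamma(p)$ are dual bases of $V_A$. So $\tau(fg)$ is non-degenerate on
$V_A$, and by (\ref{EqnUU}) each of $U$ and $U'$ is the orthogonal complement
of the other in $V_A$.

Call $p$ {\em adapted} if $Z_{ps}\in U\cup U'$ for all $s\in\Gamma(p)$. The
vertex $x$ is adapted. Let $p$ be adapted, and partition $\Gamma(p)$ into
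$C_p$ and $C_p'$ according as $Z_{ps}$ lies in $U$ or $U'$. Passing to the
dual basis, we see that the $Z_{yp}$ with $y\in C_p$ span $U$, and the
$Z_{tp}$ with $t\in C_p'$ span $U'$.

Take $y\in C_p$ and $t\in C_p'$. By (\ref{EqnUU}),
$Z_{yt}=Z_{yp}Z_{pt}\in V_O$, so $y$ and $t$ are opposite. Let $z$ be their
second common neighbour. By (\ref{EqnUU}) and (\ref{EqnFlat}),
$Z_{pz}\doteq Z_{py}Z_{pt}\in V_O$. Hence $pyzt$ is a flat square, and
\begin{equation}
\label{EqnParallel}
Z_{tz}\doteq Z_{py}\in U,\qquad Z_{yz}\doteq Z_{pt}\in U'.
\end{equation}
Fix $t$ and let $y$ run over $C_p$. The resulting vectors
$Z_{zt}\doteq Z_{yp}$ span $U$. If $s\in\Gamma(t)$ is not one of these
vertices $z$, then $Z_{ts}$ is orthogonal to all the $Z_{zt}$, so it lies in
$U'$. Thus $t$ is adapted. By symmetry, so is each vertex of $C_p$.

As $\Gamma$ is connected, all vertices are adapted. Colour the edge $ps$ red
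when $Z_{ps}$ and $Z_{sp}$ lie in $U$, and blue when they lie in $U'$. Then
(a) holds, and (c) follows from (\ref{EqnParallel}). For (b), apply
Lemma~\ref{LemRows}(c) to the projections of
$\cx^\Omega=U\oplus U'\oplus V_{J-A}$ onto $U$ and $U'$.
\end{proof}

\section{When $\nomw$ contains a Cartesian product}

Let $\Gamma_1,\ldots,\Gamma_n$ be connected graphs with vertex sets
$X_1,\ldots,X_n$. Their Cartesian product
$\Gamma=\Gamma_1\cart\cdots\cart\Gamma_n$ has vertex set
$X=X_1\times\cdots\times X_n$ and adjacency matrix
\begin{equation*}
\sum_{i=1}^nI\otimes\cdots\otimes A(\Gamma_i)\otimes\cdots\otimes I.
\end{equation*}
We assume that each $\Gamma_i$ is {\em prime}, that is, it has at least two
vertices and is not a product of two smaller graphs. Every connected graph
on at least two vertices can be written in this way. For
$S\subseteq\{1,\ldots,n\}$, let $\Gamma_S$ be the product of the $\Gamma_i$
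with $i\in S$.

The {\em direction} of an edge is the coordinate in which its ends differ.
Disjoint edges of a $4$-cycle have the same direction. Two edges with a
common vertex and different directions lie in a unique $4$-cycle. This cycle
is a square, which we call {\em mixed}.

\begin{lemma}
\label{LemK2}
Suppose $A(\Gamma)\in\nomw$. If a mixed square with directions $i$ and $j$ is
twisted, then $\Gamma_i\cong\Gamma_j\cong K_2$.
\end{lemma}
\begin{proof}
Let the square be $xyzt$, where $xy$ has direction $i$ and $xt$ has direction
$j$. Any other edge at $x$ lies in a mixed square with at least one of $xy$
and $xt$. By Lemma~\ref{LemTransfer}, the set $\{y,t\}$ splits. Colour the
edges as in Theorem~\ref{ThmSplit}. The red graph is regular of valency two.
The edge $yz$ is red, because the path $xyz$ lies in no flat square. So at
both $x$ and $y$ the two red edges have directions $i$ and $j$.

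Consider the graph formed by the blue edges of direction $i$, and let
$\Sigma$ and $\Sigma'$ be its components containing $x$ and $y$. Suppose $ps$
is an edge of this graph and $pp'$ is red. Theorem~\ref{ThmSplit}(c) gives a
red edge $ss'$ with the same direction as $pp'$, such that
$Z_{ss'}\doteq Z_{pp'}$ and $p's'$ is blue of direction $i$.

Repeating this step along paths from $x$ and from $y$, we find that each
vertex $p$ of $\Sigma\cup\Sigma'$ lies on exactly one red edge $pp'$ of
direction $i$. Moreover $p\mapsto p'$ is an isomorphism from $\Sigma$ to
$\Sigma'$, and
\begin{equation*}
Z_{pp'}\doteq Z_{xy}\quad\text{for all $p\in\Sigma$.}
\end{equation*}
If $y\in\Sigma$, this gives $Z_{yx}\doteq Z_{xy}$, contrary to
Lemma~\ref{LemTwist}. So $\Sigma$ and $\Sigma'$ are disjoint. No edge of
direction $i$ leaves their union, and therefore
$\Gamma_i\cong\Sigma\cart K_2$. Since $\Gamma_i$ is prime, it is $K_2$. The
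same argument applies to $\Gamma_j$.
\end{proof}

\begin{theorem}
\label{ThmMain}
Let $\Gamma=\Gamma_1\cart\cdots\cart\Gamma_n$ be a product of connected prime
graphs, and let $W$ be a type~II matrix with rows indexed by its vertices.
Then $A(\Gamma)\in\nomw$ if and only if there is a partition
$S_1,\ldots,S_m$ of $\{1,\ldots,n\}$ such that
\begin{enumerate}[(a)]
\item each $S_k$ is a singleton, or a pair $\{i,j\}$ with
$\Gamma_i\cong\Gamma_j\cong K_2$;
\item with the coordinates grouped according to this partition,
\begin{equation*}
W=D_1(W_1\otimes\cdots\otimes W_m)D_2P,
\end{equation*}
where each $W_k$ is type~II with $A(\Gamma_{S_k})\in\nom{W_k}$, the $D_i$ are
invertible and diagonal, and $P$ is a permutation matrix.
\end{enumerate}
When this holds, $\nomw=\nom{W_1}\otimes\cdots\otimes\nom{W_m}$.
\end{theorem}
\begin{proof}
If (b) holds, Theorem~\ref{ThmJMN} gives the formula for $\nomw$, and hence
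$A(\Gamma)\in\nomw$.

Conversely, suppose $A(\Gamma)\in\nomw$ and fix a vertex $x$. Pair $i$ with
$j$ when some twisted mixed square through $x$ has directions $i$ and $j$. By
Lemma~\ref{LemK2}, both factors are then $K_2$, so $x$ lies on just one edge
of each of these directions. By Lemma~\ref{LemTwist}, the pairs are disjoint.
Together with the remaining singletons they form a partition satisfying (a).

Let $S$ be a part. The neighbours of $x$ in the directions of $S$ form a set
that splits, and we colour the edges as in Theorem~\ref{ThmSplit}. We claim
that an edge is red exactly when its direction lies in $S$. This is true at
$x$. Suppose it is true at $p$, and let $pt$ be a blue edge. The mixed squares
through $pt$ match the red edges at $p$ with the edges at $t$ whose directions
lie in $S$. The latter are red by Theorem~\ref{ThmSplit}(c). Since the red
graph is regular, there are no other red edges at $t$. If $pt$ is red, we
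argue with the colours exchanged. The claim follows by connectedness.

Thus $I\otimes\cdots\otimes A(\Gamma_{S_k})\otimes\cdots\otimes I\in\nomw$
for every $k$. The graph $\Gamma_{S_k}$ is connected and regular, so $J$ is a
polynomial in its adjacency matrix. It follows that $\nomw$ contains every
Kronecker product whose $m$ factors are each $I$ or $J$. Note that
$I\otimes M\in\nom{W'}\otimes\nom{W''}$ implies $M\in\nom{W''}$, and similarly
for $M\otimes I$. We may therefore apply Theorem~\ref{ThmSuzuki} repeatedly,
removing one part at a time, and we obtain (b).
\end{proof}

So if $v\neq4$ and $W$ is not equivalent to a Kronecker product of smaller
matrices, every connected graph in $\nomw$ with at least two vertices is prime.

Taking $\Gamma_i=K_q$ with $q\geq3$ recovers \cite[Theorem~5.3]{CM}. For $q=2$
we use the matrices
\begin{equation*}
T_2=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
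T(\alpha)=\begin{pmatrix}
1&1&1&1\\1&1&-1&-1\\1&-1&\alpha&-\alpha\\1&-1&-\alpha&\alpha
\end{pmatrix}\quad(\alpha\neq0).
\end{equation*}
Up to equivalence these are all the type~II matrices of orders two and four.
The algebra $\nom{T(\alpha)}$ contains the three-dimensional Bose-Mesner
algebra of a $4$-cycle, and equals it when $\alpha^4\neq1$ \cite{JMN}.

\begin{corollary}
Let $r=\lfloor n/2\rfloor$. The algebra $\nomw$ contains a graph isomorphic
to $H(n,2)$ if and only if $W$ is equivalent to
\begin{equation*}
T(\alpha_1)\otimes\cdots\otimes T(\alpha_r)\otimes T_2^{\otimes(n-2r)}
\end{equation*}
for some non-zero $\alpha_1,\ldots,\alpha_r$. The least possible dimension of
such an algebra is $3^r2^{n-2r}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{ThmMain}, and combine the factors of order two in pairs.
\end{proof}

Let $\cA$ be an association scheme on $q$ vertices. The Bose-Mesner algebra
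of the generalized Hamming scheme $\cH(n,\cA)$ consists of the matrices in
the span of $\cA^{\otimes n}$ that are fixed by all permutations of the $n$
coordinates. It contains $H(n,q)$.

\begin{corollary}
Let $n,q\geq2$. The Bose-Mesner algebra of $\cH(n,\cA)$ is a Nomura algebra
if and only if $n=q=2$.
\end{corollary}
\begin{proof}
If it equals $\nomw$, then by Theorem~\ref{ThmMain} it contains
$A(\Gamma_{S_1})\otimes I$. This matrix is fixed by all coordinate
permutations only if $S_1=\{1,\ldots,n\}$, which forces $n=q=2$. In that case
$T(2)$ gives the required algebra.
\end{proof}

\section{Local Graphs}
\label{SectionLocal}

We call a graph $\Gamma$ {\em basic} for $W$ if $A(\Gamma)$ is one of the
$01$-matrices of the association scheme spanning $\nomw$. Every matrix of
$\nomw$ is then constant on the ordered pairs of adjacent vertices. In this
section we derive a condition on the local graphs of a basic graph.

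For each $x$, the tensors $Z_{xy}\otimes Z_{yz}$ with $y,z\in X$ form a basis
of $\cx^\Omega\otimes\cx^\Omega$, with dual basis $Z_{yx}\otimes Z_{zy}$. So a
tensor $\xi$ determines vectors $\xi_{xz}\in\cx^X$ such that
\begin{equation*}
\xi=\sum_{y,z}\xi_{xz}(y)\,Z_{xy}\otimes Z_{yz}\quad\text{for every $x$.}
\end{equation*}
A family $F=(F_{xz})_{x,z\in X}$ of $X\times X$ matrices is {\em invariant} if
there is a linear map $\hat F$ on $\cx^\Omega\otimes\cx^\Omega$ with
$(\hat F\xi)_{xz}=F_{xz}\xi_{xz}$ for all $\xi$, $x$ and $z$. The invariant
families form an algebra under the componentwise operations.

\begin{lemma}
\label{LemInvariant}
For $M\in\nomw$, the families given by
\begin{equation*}
F_{xz}=\diag M(x,\cdot),\qquad F_{xz}=\diag M(\cdot,z),\qquad F_{xz}=M
\end{equation*}
are invariant. If $F$ is invariant, then so is its {\em rotation} $F'$,
defined by $F'_{ty}(x,z)=F_{xz}(y,t)$.
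\end{lemma}
\begin{proof}
For the first two families take $\hat F=L_M\otimes I$ and
$\hat F=I\otimes L_M$. For the third, let $\hat F$ multiply the $(a,b)$-entry
of a tensor by the eigenvalue of $M^T$ on $Y_{ab}$. The $(a,b)$-entry of
$Z_{xt}\otimes Z_{tz}$ is $Y_{ab}(t)W(z,b)/W(x,a)$, so $\hat F$ sends this
tensor to $\sum_yM(y,t)Z_{xy}\otimes Z_{yz}$, as required.

By pairing with the dual basis, a family $F$ is invariant if and only if some
$4$-linear form $\Phi$ on $\cx^\Omega$ satisfies
\begin{equation}
\label{EqnForm}
\Phi(Z_{xt},Z_{tz},Z_{z'y},Z_{yx})=\delta_{zz'}F_{xz}(y,t)
\quad\text{for all $x,t,z,z',y$.}
\end{equation}
The vectors $Z_{z'y}$ with $z'\in X$ form a basis, so (\ref{EqnForm}) gives
\begin{equation*}
\Phi(Z_{xt},Z_{tz},f,Z_{yx})=\tau(fZ_{yz})F_{xz}(y,t)
\end{equation*}
for all $f$. Put $f=Z_{zy'}$ and
$\Phi'(f_1,f_2,f_3,f_4)=\Phi(f_4,f_1,f_2,f_3)$. Then
\begin{equation*}
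\Phi'(Z_{tz},Z_{zy'},Z_{yx},Z_{xt})=\delta_{yy'}F'_{ty}(x,z),
\end{equation*}
which is (\ref{EqnForm}) for $F'$.
\end{proof}

We regard vectors on an induced subgraph as elements of $\cx^X$, extended by
zero. Let $E_i^*(x)$ be the diagonal $01$-matrix supported on the vertices at
distance $i$ from $x$.

\begin{theorem}
\label{ThmLocal}
Let $\Gamma$ be basic for $W$. Suppose $\psi$ is an eigenvector of a local
graph $\Gamma(p)$, with eigenvalue $\eta$ and sum zero. Then there are distinct
vertices $x$ and $z$ and a non-zero vector $\phi$ such that
\begin{enumerate}[(a)]
\item $\phi$ is supported on $\Gamma(x,z)$ and has sum zero;
\item $\phi$ is an eigenvector of $\Gamma(x)$ with eigenvalue $\eta$;
\item $F_{xz}\phi=0$ for every invariant family $F$ with $F_{pp}\psi=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\xi=\sum_y\psi(y)Z_{py}\otimes Z_{yp}$. Suppose that $\xi_{xz}=0$
whenever $x\neq z$. Then Lemma~\ref{LemRows}(b) puts the matrix
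$M(x,y)=\xi_{xx}(y)$ in $\nomw$. Its row $p$ is $\psi$, which is not constant
on $\Gamma(p)$. This is impossible for a basic graph. So $\phi=\xi_{xz}$ is
non-zero for some $x\neq z$.

If $F_{pp}\psi=0$, expanding at $p$ shows that $\hat F\xi=0$. This proves (c).
For (a) and (b), apply (c) to the families $I-E_1^*(x)E_1^*(z)$, $J$ and
$E_1^*(x)A(\Gamma)-\eta I$.
\end{proof}

\section{Distance-Regular Graphs}

We refer to \cite{BCN} for distance-regular graphs and their parameters. If
the Bose-Mesner algebra of such a graph equals $\nomw$, then the graph is
basic for $W$.

Call a vertex of a graph {\em universal} if it is adjacent to all the others.
An eigenvector $\phi$ with sum zero and eigenvalue $\eta\neq-1$ vanishes at
each universal vertex $t$, because $(\eta+1)\phi(t)$ is the sum of $\phi$.

\begin{theorem}
\label{ThmC2}
Let $\Gamma$ be a connected non-complete graph. Assume that
\begin{enumerate}[(i)]
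\item vertices at distance two have at most two common neighbours, or
\item each local graph is a disjoint union of cliques of size at least two.
\end{enumerate}
If $\Gamma$ is basic for some type~II matrix, then $\Gamma$ is the $4$-cycle.
\end{theorem}
\begin{proof}
Since $\Gamma$ is basic, it is regular, and all edges lie in the same number
$\lambda$ of triangles.

Suppose first that $\lambda=0$, so (i) holds. Fix $x$, and call distinct
vertices $y,t\in\Gamma(x)$ {\em partners} if the path $yxt$ lies in no flat
square. For partners $y$ and $t$ there are two possibilities. Either $yxt$
lies in a twisted square, and Lemma~\ref{LemTwist} applies; or $x$ is the only
common neighbour of $y$ and $t$, and $Z_{yx}\doteq Z_{xt}$ by
(\ref{EqnCommon}). In both cases $t$ is the only vertex other than $y$ that
occurs when $Z_{yx}$ is expanded in the basis $(Z_{xs})_s$. So each $y$ has at
most one partner, and some set of size one or two splits. The red graph of
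Theorem~\ref{ThmSplit} must be all of $\Gamma$. Hence $\Gamma$ is a cycle
$x_0x_1x_2\cdots$ of length at least four.

If the length exceeds four, (\ref{EqnCommon}) gives
$Z_{x_{i-1}x_i}\doteq Z_{x_ix_{i+1}}$ for all $i$. The two orientations of the
cycle then give two complementary lines in $V_A$. By Lemma~\ref{LemRows}(c),
each directed cycle has its adjacency matrix in $\nomw$, and $\Gamma$ is not
basic. So $\Gamma$ is the $4$-cycle.

Now suppose $\lambda>0$. Some local graph is not complete. Being regular, it
has an eigenvector with sum zero and eigenvalue $\eta\neq-1$. Take $x$, $z$
and $\phi$ from Theorem~\ref{ThmLocal}, and choose $t$ with $\phi(t)\neq0$.

If (ii) holds, $\phi$ is constant on each component of $\Gamma(x)$. So the
component containing $t$, a clique of size $\lambda+1$, lies in $\Gamma(x,z)$.
An edge of this clique lies in at least $\lambda+1$ triangles, a contradiction.

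Suppose (i) holds and $x$ is not adjacent to $z$. Then $\phi$ has support
$\{t,t'\}$ for some $t'$. The eigenvalue equation in $\Gamma(x)$ shows that
each vertex of $\Gamma(x,t)\setminus\{t'\}$ is adjacent to $t'$. Counting $x$
and $z$ as well, $t$ and $t'$ have at least $\lambda+1$ common neighbours if
they are adjacent, and at least three otherwise. Both are impossible.

Finally, suppose (i) holds and $x$ is adjacent to $z$. Let
$a\in\Gamma(x,t)\setminus\{z\}$. If $a$ is not adjacent to $z$, then
$\Gamma(a,z)=\{x,t\}$, and the eigenvalue equation at $a$ reads $\phi(t)=0$.
So all $\lambda-1$ such vertices $a$ lie in $\Gamma(x,z)$. Thus $t$ is
universal in $\Gamma(x,z)$, and again $\phi(t)=0$, a contradiction.
\end{proof}

\begin{corollary}
\label{CorC2}
Let $\Gamma$ be a distance-regular graph of diameter at least two with
$c_2\leq2$. Its Bose-Mesner algebra is a Nomura algebra if and only if
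$\Gamma$ is the $4$-cycle.
\qed
\end{corollary}

We turn to two families with larger $c_2$. The {\em bilinear forms graph} has
as vertices the $m\times n$ matrices over $\fld_q$, and distance is the rank
of the difference. The {\em alternating forms graph} has vertex set
$\bigwedge^2\fld_q^n$, and distance is half the rank of the difference. Both
are distance-transitive \cite[Section~9.5]{BCN}. We assume that the diameter
is at least three, so $3\leq m\leq n$ in the first case and $n\geq6$ in the
second. Define $\kappa$, $\theta$ and $\eta$ by
\begin{equation*}
\begin{array}{l|ccc}
&\kappa&\theta&\eta\\\hline
\text{bilinear}&2q-2&-2&q^n-q-1\\
\text{alternating}&(q+1)(q^2-1)&-q-1&q^{n-1}-q^2-1
\end{array}
\end{equation*}
and note that $\eta>\kappa$. Let $U_{xz}$ be the space of vectors with sum zero
in the $\theta$-eigenspace of $\Gamma(x,z)$. Put $B_{xz}=E_2^*(x)E_3^*(z)A_2$,
where $A_2$ is the distance-two matrix.

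\begin{lemma}
\label{LemForms}
Let $\Gamma$ be one of these graphs.
\begin{enumerate}[(a)]
\item Each local graph has an eigenvector with eigenvalue $\eta$ and sum zero.
\item If $x$ and $z$ are at distance two, then $\Gamma(x,z)$ is arc-transitive
of valency $\kappa$, the space $U_{xz}$ is non-zero, and $B_{xz}$ is injective
on it.
\item For all other pairs $x,z$, we have $B_{xz}U_{xz}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $x=0$. In (c) only adjacent $x$ and $z$ need attention, since
$B_{xx}=0$ and $\Gamma(x,z)$ is empty at distances greater than two.

{\em Bilinear forms.} Two distinct matrices of rank one are adjacent when they
have the same column space or the same row space. Given a one-dimensional
space $\ell$, the number of matrices with column space $\ell$ that are equal
or adjacent to $t\in\Gamma(0)$ is $q^n-1$ if $t$ has column space $\ell$, and
$q-1$ otherwise. The difference of the characteristic vectors for two choices
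of $\ell$ proves (a).

For (b), let $e_{ij}$ denote the matrix units and take $z=e_{11}+e_{22}$. The
vertices of $\Gamma(0,z)$ are the idempotents of rank one in the upper left
$2\times2$ block. Recording image and kernel identifies $\Gamma(0,z)$ with the
line graph of $K_{q+1,q+1}$ minus a perfect matching. This line graph is
arc-transitive of valency $2q-2$, and alternating signs around a hexagon give
an eigenvector for $-2$.

Put $t_0=e_{11}$ and $a=e_{13}+e_{31}$. For any $t$ in the block, $a-t$ has
rank two if $t_{22}=0$ and rank three otherwise. So $a$ is at distance two
from $0$ and three from $z$. A vertex of $\Gamma(0,z)$ is at distance two from
$a$ exactly when it is equal or adjacent to $t_0$. Thus
\begin{equation}
\label{EqnTest}
(B_{0z}\phi)(a)=(\theta+1)\phi(t_0)\quad\text{for $\phi\in U_{0z}$.}
\end{equation}
The automorphisms of $\Gamma$ fixing $0$ and $z$ are transitive on
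$\Gamma(0,z)$, so $B_{0z}$ is injective on $U_{0z}$.

For (c), let $z$ have rank one. After the other multiples of $z$, which are
universal, are deleted from $\Gamma(0,z)$, two disjoint cliques remain. These
have no eigenvalue $-2$, so $U_{0z}=0$.

{\em Alternating forms.} Let $\sub t$ be the column space of the alternating
matrix $t$. If $t\in\Gamma(0)$, then $\sub t$ is a line of $PG(n-1,q)$, and
each line arises from $q-1$ vertices. Distinct vertices of $\Gamma(0)$ are
adjacent when their lines have a point in common. The number of lines through
a point $p$ that have a point in common with $\sub t$ is $(q^{n-1}-1)/(q-1)$
if $p$ is on $\sub t$, and $q+1$ otherwise. The difference of the
characteristic vectors for two choices of $p$ proves (a).

For (b), take $z=e_1\wedge e_2+e_3\wedge e_4$. The vertices of $\Gamma(0,z)$
correspond to the $q^4+q^2$ non-degenerate lines for the symplectic form that
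$z$ defines on $\sub z$. Each point of $\sub z$ is on $q^2$ of them, so the
valency is $\kappa$. Any two that meet become $\spn\{e_1,e_2\}$ and
$\spn\{e_1,e_2+e_3\}$ in a suitable symplectic basis, so $Sp_4(q)$ acts
arc-transitively. The adjacency matrix is $N^TN-(q+1)I$, where $N$ is the
point-line incidence matrix. There are more of these lines than points, so
$\theta$ is an eigenvalue.

Put $t_0=e_1\wedge e_2$ and $a=e_1\wedge e_5+e_2\wedge e_6$. For
$t\in\bigwedge^2\sub z$, the rank of $a-t$ is at least four, and its Pfaffian
on the first six coordinates is $\pm t_{34}$. For $t\in\Gamma(0,z)$, we have
$t_{34}=0$ exactly when $\sub t$ meets $\sub{t_0}$. Hence (\ref{EqnTest}) holds
again, and (b) follows as before.

For (c), let $z\in\Gamma(0)$ and let $\phi\in U_{0z}$ be non-zero. The vertices
$t$ with $\sub t=\sub z$ are universal in $\Gamma(0,z)$, so $\phi$ vanishes on
them. For every other line meeting $\sub z$, its $q-1$ vertices have the same
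closed neighbourhood, so $\phi$ is constant on them. It follows that
$(\theta+1)/(q-1)=-q/(q-1)$ is an eigenvalue of an integer matrix, which forces
$q=2$. Now vertices are lines, the adjacency matrix of $\Gamma(0,z)$ is
$N^TN-3I$ for its point-line incidence matrix $N$, and so $N\phi=0$.

If $a$ is at distance two from $0$ and three from $z$, then
$\sub a\cap\sub z=0$. For $t\in\Gamma(0,z)$, the line $\sub t$ therefore has at
most one point in $\sub a$, and it has one exactly when $t$ is at distance two
from $a$. So $(B_{0z}\phi)(a)$ is the sum of $N\phi$ over the points of
$\sub a$, which is zero.
\end{proof}

\begin{theorem}
\label{ThmForms}
A bilinear or alternating forms graph of diameter at least three is not basic
for any type~II matrix.
\end{theorem}
\begin{proof}
Suppose $\Gamma$ is basic. Write $A=A(\Gamma)$ and
$\Delta_{xz}=E_1^*(x)E_1^*(z)$. The distance matrices lie in $\nomw$, so
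$\Delta$, $B$ and $B^T$ are invariant by Lemma~\ref{LemInvariant}. Given an
invariant family of real symmetric matrices, the orthogonal projections onto
their kernels, or onto their images, are obtained by applying one polynomial.
They therefore form an invariant family.

Let $Q$ be the projection onto the kernel of $(\Delta A\Delta-\theta I)^2+J$,
so that $Q_{xz}$ has image $U_{xz}$. Let $R$ be the projection onto the image
of $QB^TBQ$. By Lemma~\ref{LemForms}, $R_{xz}=0$ unless $x$ and $z$ are at
distance two. In that case $R_{xz}$ projects onto the $\theta$-eigenspace of
$\Gamma(x,z)$. These graphs are all isomorphic and arc-transitive. So there is
a constant $c>0$ such that $R_{xz}$ has entry $c$ at each diagonal position of
$\Gamma(x,z)$, and entry $c\theta/\kappa$ at each of its edges.

Consider the invariant family $F=R'-c\,\Delta A_2\Delta$. The entry
$R'_{xz}(y,t)=R_{yt}(z,x)$ vanishes unless $y$ and $t$ are vertices of
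$\Gamma(x,z)$ at distance two in $\Gamma$. Hence $F_{xx}=0$ for all $x$, and
\begin{equation*}
F_{xz}=c\Big(\frac\theta\kappa-1\Big)\Delta_{xz}A_2\Delta_{xz}
\quad\text{for adjacent $x$ and $z$.}
\end{equation*}
Apply Theorem~\ref{ThmLocal} to the eigenvector of Lemma~\ref{LemForms}(a).
The resulting $\phi$ is an eigenvector of $\Gamma(x,z)$ with eigenvalue
$\eta>\kappa$, so $x$ and $z$ are adjacent. Since $F_{xz}\phi=0$,
\begin{equation*}
0=\Delta_{xz}A_2\phi=\Delta_{xz}(J-I-A)\phi=-(\eta+1)\phi,
\end{equation*}
a contradiction.
\end{proof}

\begin{corollary}
\label{CorClassical}
Let $\Gamma$ be a Hamming, halved cube, Johnson, Grassmann, dual polar or half
dual polar graph, or a bilinear, alternating or Hermitian forms graph. If its
diameter $d$ is at least three, then its Bose-Mesner algebra is not a Nomura
algebra.
\end{corollary}
\begin{proof}
We use the parameters in \cite[Chapter~9]{BCN}. Theorem~\ref{ThmForms} covers
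the bilinear and alternating forms graphs. The Hamming graphs and the Hermitian
forms graphs over $\fld_4$ have $c_2=2$. The other Hermitian forms graphs, and
the dual polar graphs other than $D_n(q)$, satisfy (ii) of
Theorem~\ref{ThmC2}.

The remaining graphs are $Q$-polynomial. If one of them has Bose-Mesner
algebra $\nomw$, then $\nom{W^T}$ is the Bose-Mesner algebra of a
distance-regular graph of diameter $d$. So the Krein parameter $c_2^*$ is at
least three by Corollary~\ref{CorC2}, and the dual eigenvalues $\theta_i^*$ are
algebraic integers. The halved cube is dual to the folded cube and has
$c_2^*=2$. For the Johnson graph $J(n,d)$, the multiplicities $m_1=n-1$ and
$m_2=n(n-3)/2$ give $c_2^*\leq m_1(m_1-1)/m_2<3$.

Writing $[j]=(q^j-1)/(q-1)$, the Grassmann graph $J_q(n,d)$ has
\begin{equation*}
\theta_{d-1}^*-\theta_d^*=\frac{[n][n-1]}{q^{d-1}[d][n-d]},
\end{equation*}
which is not an integer. For $D_n(q)$ we have
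\begin{equation*}
\theta_i^*-\theta_{i+1}^*=q^{1-i}\,\frac{(q^{n-1}+1)(q^{n-2}+1)}{q+1},
\end{equation*}
which is not an integer when $i=2$. Its halved graph has dual eigenvalues
$\theta_{2i}^*$, and $\theta_2^*-\theta_4^*=q^{-2}(q^{n-1}+1)(q^{n-2}+1)$ is
not an integer either.
\end{proof}

The bound on $c_2$ in Corollary~\ref{CorC2} cannot be raised. For $q\geq5$, the
Potts model of order $q$ has Nomura algebra $\spn\{I,J\}$
\cite[Theorem~6.4]{CG}. The Nomura algebra of its Kronecker product with $T_2$
is therefore the Bose-Mesner algebra of $K_{q,q}$ minus a perfect matching.
This graph is distance-regular of diameter three, with $c_2=q-2$.

We do not know whether the distance-regular graphs whose Bose-Mesner algebras
are Nomura algebras have bounded diameter. In particular, our results do not
decide the cases of the quadratic forms graphs and the folded halved cubes.

\end{document}
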